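\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,longtable}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bs}{\backslash}

\title[Commensurability of Deligne--Mostow Lattices]{A Short Proof of the Commensurability Classification of Deligne--Mostow Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

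\begin{document}

\begin{abstract}
We give a short proof of the theorem of Yu and Zheng that there are $38$ commensurability classes among the $104$ Deligne--Mostow lattices. First, we obtain the relations of Sauter and Deligne--Mostow by matching two triples of complex reflections. Secondly, we use the repeated eigenvalue of a reflection to recover the cyclotomic field and the Hermitian form, up to a scalar, from any subgroup of finite index. A tridiagonal determinant and a comparison of cusps then complete the classification. No earlier result on commensurability of these lattices is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper reproves the commensurability classification of the Deligne--Mostow lattices in $\PU(1,n)$, $n\geq 2$, by working directly with their generating reflections. The classification was completed by Yu and Zheng \cite{YZ}. Its non-arithmetic part goes back to Sauter \cite{Sau}, Deligne--Mostow \cite{DM93}, Kappes--M\"oller \cite{KM} and McMullen \cite{McM17}. For a recent application, see Yu--Zhong \cite{YZh}.

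Fix $n\geq 2$ and rational weights $\mu=(\mu_1,\dots,\mu_{n+3})$ in $(0,1)$ with sum $2$. The hypergeometric integrals with these exponents have a monodromy group $\Gamma_\mu\subset\PU(1,n)$, whose conjugacy class does not depend on the order of the weights. By \cite{DM86,Mos86,Mos88,Sau,Thu}, it is a lattice for exactly $104$ unordered tuples. These are the Deligne--Mostow lattices, and as in \cite{YZ} their list is our starting point. The notation $\mu\sim\nu$ means that $\Gamma_\mu$ and some $\PU(1,n)$-conjugate of $\Gamma_\nu$ intersect in a subgroup of finite index in both.

We need two families of relations.

\begin{thm}[Sauter, Deligne--Mostow]
\label{thm: relations}
Let $a,b$ be positive rational numbers different from $\frac12$.
\begin{enumerate}[(i)]
\item If $\frac12<a+b<1$, then
\[
(a,a,b,b,2-2a-2b)\sim(1-b,\ a+b-\tfrac12,\ a+b-\tfrac12,\ 1-a,\ 1-a-b).
\]
\item If $\frac16<a<\frac23$, then
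\[
(a,a,a,\tfrac23-a,\tfrac43-2a)\sim(a+\tfrac13,\tfrac16,\tfrac16,\tfrac16,\tfrac76-a).
\]
\end{enumerate}
\end{thm}

In \cite{YZ} these relations are derived from the Hodge theory and the moduli of cyclic covers of $\PP^1\times\PP^1$. Here they follow from the proportionality of two $3\times3$ Gram matrices. Describing a complex reflection group by the Gram matrix of its roots is classical, see \cite{Mos80}. Explicit generators were also used to compare these groups by Sauter \cite{Sau}; see \cite{Par,Pas} for related work on presentations. Our argument needs no presentation, fundamental domain or discreteness assumption.

Next we introduce the invariants. Let $d=d(\mu)$ be the least \emph{even} common denominator of the weights, and put $\zeta_d=\exp(2\pi i/d)$, $K=K_\mu=\QQ(\zeta_d)$ and $F=K\cap\RR$. Then $d\geq4$, and $d$ is the number of roots of unity in $K$. By a \emph{norm} we mean an element $z\bar z$ with $z\in K^\times$. Writing $\{x\}$ for the fractional part, define
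\begin{gather*}
m_s(\mu)=\sum_{j=1}^{n+3}\{s\mu_j\},\qquad
\delta(\mu)=\prod_{j=1}^{n+3}2\sin\pi\mu_j,\\
I(\mu)=\{s\in\ZZ : 1<s<d/2,\ \gcd(s,d)=1,\ 1<m_s(\mu)<n+2\}.
\end{gather*}
A lattice $\Gamma_\mu$ is arithmetic exactly when $I(\mu)$ is empty \cite[\S12]{DM86}. The following is a numerical form of the criterion in \cite[\S\S6--7]{YZ}.

\begin{thm}[Yu--Zheng]
\label{thm: criterion}
For Deligne--Mostow lattices in $\PU(1,n)$, the following are commensurability invariants: the integer $d(\mu)$, the set $I(\mu)$ and, when $n$ is odd, the class of $\delta(\mu)\in F^\times$ modulo norms. When $I(\mu)$ is empty, they determine the commensurability class.
\end{thm}

The proof in \cite{YZ} passes through adjoint trace fields, $F$-forms of $\PU(1,n)$ and their Galois cohomology. We replace these steps by one observation: a reflection in dimension at least three has a repeated eigenvalue, so if it preserves a rational structure up to a scalar, then it preserves that structure. The argument is modeled on Reid's proof that the invariant trace field of a Kleinian group is a commensurability invariant \cite{Reid}. For the last sentence of the theorem we use Landherr's theorem, as \cite{YZ} does. The set $I(\mu)$ is a variant of the signature spectrum of Deraux--Parker--Paupert \cite[\S6.2]{DPP}.

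These invariants fail to separate only three of the classes. We distinguish those by their cusps, following an idea of Deraux \cite{Der} that is also used in \cite[\S8]{YZ}. This gives the main theorem.

\begin{thm}[{\cite[Theorem 1.4]{YZ}}]
\label{thm: main}
Two of the $104$ Deligne--Mostow lattices with $n\geq2$ are commensurable if and only if they lie in the same row of Table \ref{table: classes}. In particular, there are $38$ commensurability classes.
\end{thm}

The paper \cite{YZ} also contains infinite families of relations in dimension three and bounds for the indices of common subgroups. The classification does not need these, and we do not treat them.

\medskip
\noindent{\it Organization:}
The standard facts that we quote are stated in \S\ref{section: preliminary}. Theorem \ref{thm: relations} is proved in \S\ref{section: relations} and Theorem \ref{thm: criterion} in \S\ref{section: forms}. Cusps are compared in \S\ref{section: cusps}. These three sections are independent of one another, and \S\ref{section: classification} combines them to prove Theorem \ref{thm: main}.

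\section{Preliminary Results}
\label{section: preliminary}

\subsection{The Monodromy Representation}
Put $\alpha_j=\exp(2\pi i\mu_j)$. These numbers generate $K$ and have product $1$. Choose real points $x_1<\dots<x_{n+2}$, and let $x_{n+3}=\infty$. Let $V_\mu$ be the first locally finite homology group of $\PP^1-\{x_1,\dots,x_{n+3}\}$ with coefficients in the rank-one $K$-local system with monodromy $\alpha_j$ around $x_j$. It carries a skew-Hermitian intersection form $\psi$, linear in the first variable, and hence the Hermitian form $h=h_\mu=(\zeta_d-\bar\zeta_d)\psi$.

A braid on $x_1,\dots,x_{n+2}$ that preserves the weights acts unitarily on $V_\mu$, once we lift it to the local system by the identity near $\infty$. Let $G_\mu$ be the image of the pure braid group, and put $W_\mu=V_\mu\otimes_K\CC$. Then $\Gamma_\mu$ is the image of $G_\mu$ in $\PU(W_\mu)$.

The next proposition is the usual description of this representation, a specialization of the reduced Gassner representation. See \cite[\S\S2, 9, 12]{DM86} and \cite{Loo} for the general theory, \cite{KY} for the intersection numbers, \cite{Ven,MN} for Dehn twists, and \cite{Mos86,McM13} for half twists.

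\begin{prop}
\label{prop: DM}
\leavevmode
\begin{enumerate}[(a)]
\item The intervals $(x_j,x_{j+1})$ give a basis $e_1,\dots,e_{n+1}$ of $V_\mu$ whose $\calO_K$-span is $G_\mu$-stable. We have $\psi(e_j,e_k)=0$ for $|j-k|\geq2$, and
\[
\psi(e_j,e_j)=\frac{1-\alpha_j\alpha_{j+1}}{(1-\alpha_j)(1-\alpha_{j+1})},\qquad
\psi(e_j,e_{j+1})=\frac1{\alpha_{j+1}-1}.
\]
\item The form $h$ has signature $(1,n)$. Its conjugate under $\zeta_d\mapsto\zeta_d^s$ has signature $(m_s-1,\,n+2-m_s)$, up to order.
\item The Dehn twist along a circle enclosing exactly the points $x_j$, $j\in J$, has $|J|-1$ eigenvalues equal to $\alpha_J=\prod_{j\in J}\alpha_j$, and its other eigenvalues are $1$. The twists with $|J|=2$ generate $G_\mu$.
\item The Dehn twist $T_j$ around $[x_j,x_{j+1}]$ and, when $\mu_j=\mu_{j+1}$, the half twist $S_j$ act by
\[
T_jv=v-(1-\alpha_j)(1-\alpha_{j+1})\psi(v,e_j)e_j,\qquad
S_jv=v-(1-\alpha_j)\psi(v,e_j)e_j.
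\]
\end{enumerate}
\end{prop}

By (b), the set $I(\mu)$ lists the real places of $F$, other than the given one, at which $h$ is indefinite. With $\kappa=\sin(2\pi/d)$, part (a) gives
\begin{equation}
\label{eq: gram}
h(e_j,e_j)=-\kappa\,\frac{\sin\pi(\mu_j+\mu_{j+1})}{\sin\pi\mu_j\,\sin\pi\mu_{j+1}},\qquad
|h(e_j,e_{j+1})|=\frac{\kappa}{\sin\pi\mu_{j+1}}.
\end{equation}

We also use the description of the ball quotient as a space of stable configurations, in the following form.

\begin{prop}[{\cite[\S\S4, 10, 11]{DM86}}]
\label{prop: ends}
Suppose that $(1-\mu_j-\mu_k)^{-1}\in\ZZ$ whenever $j\neq k$ and $\mu_j+\mu_k<1$. Then the ends of $\Gamma_\mu\bs\BB^n$ correspond bijectively to the unordered partitions of $\{1,\dots,n+3\}$ into two sets of total weight $1$.
\end{prop}

\subsection{Hermitian Forms and Lattices}
We quote three general results.

\begin{prop}[Landherr \cite{Lan}]
\label{prop: Landherr}
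Two nondegenerate Hermitian spaces over $K$ are isometric if they have the same signature at every real place of $F$ and the ratio of their determinants is a norm.
\end{prop}

\begin{prop}[Borel \cite{Bor}]
\label{prop: Borel}
A lattice in $\PU(1,n)$ is Zariski dense. In particular, it preserves no proper nonzero subspace of $\CC^{n+1}$.
\end{prop}

A \emph{cusp} of a lattice $\Gamma\subset\PU(1,2)$ is an isotropic line $\ell\subset\CC^3$ fixed by a parabolic element of $\Gamma$. The unipotent isometries fixing $\ell$ form a Heisenberg group $N_\ell$, with abelianization $\Hom(\ell^\perp/\ell,\ell)\cong\CC$.

\begin{prop}[{\cite{GR}, \cite[Chapter II]{Rag}}]
\label{prop: cusps}
The $\Gamma$-orbits of cusps correspond bijectively to the ends of $\Gamma\bs\BB^2$. For each cusp $\ell$, the image of $\Gamma\cap N_\ell$ in $\Hom(\ell^\perp/\ell,\ell)$ is a lattice.
\end{prop}

\section{Commensurability Relations: Chains of Reflections}
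\label{section: relations}
In this section $n=2$, and all Hermitian spaces are complex of signature $(1,2)$.

\subsection{Chains}
The \emph{reflection} with non-isotropic root $u$ and angle $\theta\in\RR/\ZZ$ is the map
\[
v\mapsto v+(\exp(2\pi i\theta)-1)\frac{h(v,u)}{h(u,u)}\,u.
\]
For non-isotropic vectors $u,v$, put $c(u,v)=|h(u,v)|^2/(h(u,u)h(v,v))$. This number depends only on the lines $\CC u$ and $\CC v$.

\begin{defn}
A \emph{chain} is a triple of reflections with roots $u_1,u_2,u_3$ such that $u_1\perp u_3$ and the two \emph{couplings} $c(u_1,u_2)$, $c(u_2,u_3)$ are nonzero.
\end{defn}

\begin{lem}
\label{lem: rigidity}
Suppose that two chains have the same angles and the same couplings, and that the roots of the first form a basis. Then the chains are conjugate by an isometry.
\end{lem}

\begin{proof}
Denote the roots by $u_j,u_j'$ and the forms by $h,h'$. Put $t=h'(u_1',u_1')/h(u_1,u_1)$. Rescale $u_2'$ and then $u_3'$ so that $h'(u_j',u_{j+1}')=t\,h(u_j,u_{j+1})$ for $j=1,2$. Equality of the couplings then gives $h'(u_j',u_j')=t\,h(u_j,u_j)$ for $j=2,3$. So the second Gram matrix is $t$ times the first. Hence the $u_j'$ form a basis, and $t>0$ because both signatures are $(1,2)$. The required isometry is $u_j\mapsto t^{-1/2}u_j'$.
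\end{proof}

Suppose that $\mu_j+\mu_{j+1}\neq1$ for $j=1,2,3$. By Proposition \ref{prop: DM}, $T_j$ and (when defined) $S_j$ are reflections with root $e_j$, of angles $\mu_j+\mu_{j+1}$ and $\mu_j+\frac12$ respectively. Any choice of $R_j\in\{S_j,T_j\}$ gives a chain $(R_1,R_2,R_3)$. By \eqref{eq: gram}, its couplings are
\begin{equation}
\label{eq: coupling}
c(e_j,e_{j+1})=\frac{\sin\pi\mu_j\,\sin\pi\mu_{j+2}}{\sin\pi(\mu_j+\mu_{j+1})\,\sin\pi(\mu_{j+1}+\mu_{j+2})}.
\end{equation}

\begin{lem}
\label{lem: generation}
If each of the pairs $R_1,R_2$ and $R_2,R_3$ includes a half twist, then the image of $\langle R_1,R_2,R_3\rangle$ in $\PU(W_\mu)$ contains $\Gamma_\mu$ with finite index.
\end{lem}

\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the standard generators of the braid group on four strands. The pure braid group is generated by the six braids
\[
A_{j,j+1}=\sigma_j^2,\qquad
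A_{j,j+2}=\sigma_{j+1}\sigma_j^2\sigma_{j+1}^{-1}=\sigma_j^{-1}\sigma_{j+1}^2\sigma_j,\qquad
A_{14}=\sigma_3A_{13}\sigma_3^{-1},
\]
and $A_{12}A_{13}A_{23}A_{14}A_{24}A_{34}$ is the full twist \cite[Chapter 1]{Bir}. By hypothesis, $\langle R_1,R_2,R_3\rangle$ contains the images of all the generators other than $A_{14}$. The full twist acts as a scalar, so projectively it contains the image of $A_{14}$ as well. The index is finite because the pure braids have finite index among all braids.
\end{proof}

\subsection{The Two Relations}

\begin{proof}[Proof of Theorem \ref{thm: relations}]
In each part, let $\mu$ be the tuple on the left and $\nu$ the tuple on the right, ordered as in the statement.

(i) Take the chain $(S_1,T_2,S_3)$ for $\mu$ and the chain $(T_1,S_2,T_3)$ for $\nu$. Both have angles $a+\frac12,\ a+b,\ b+\frac12$. By \eqref{eq: coupling} and $\sin 2x=2\sin x\cos x$, both have couplings
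\[
\frac{\sin\pi b}{2\cos\pi a\,\sin\pi(a+b)},\qquad
\frac{\sin\pi a}{2\cos\pi b\,\sin\pi(a+b)}.
\]
Lemmas \ref{lem: rigidity} and \ref{lem: generation} give $\mu\sim\nu$.

(ii) The chain $(S_1,S_2,T_3)$ for $\mu$ has angles $a+\frac12,\ a+\frac12,\ \frac23$ and couplings
\[
\frac1{4\cos^2\pi a},\qquad
q:=\frac{\sin\pi(a+\frac13)}{\sqrt3\cos\pi a}=\frac12+\frac{\tan\pi a}{2\sqrt3}.
\]
From now on we work in $W_\nu$. Here $T_1$ has angle $a+\frac12$, both $S_2$ and $S_3$ have angle $\frac23$, and \eqref{eq: coupling} gives $c(e_1,e_2)=q$. Consider the triple
\[
(T_1,\ S_2T_1S_2^{-1},\ S_3),\qquad\text{with roots } e_1,\ S_2e_1,\ e_3.
\]
Its angles are those of the chain for $\mu$, and $e_1\perp e_3$. Its first coupling is
\[
c(e_1,S_2e_1)=|1+(\bar\zeta_3-1)q|^2=\tfrac14+3(q-\tfrac12)^2=\frac1{4\cos^2\pi a}.
\]
The isometry $S_2S_3$ sends $e_1$ to $S_2e_1$. By the braid relation it conjugates $S_2$ to $S_3$, so it sends $\CC e_2$ to $\CC e_3$. Hence the second coupling is $c(S_2e_1,e_3)=c(e_1,e_2)=q$. By Lemma \ref{lem: rigidity}, the triple is conjugate to the chain for $\mu$.

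By Lemma \ref{lem: generation}, it remains to see that the group $H$ generated by the triple has finite index in $\langle T_1,S_2,S_3\rangle$. The group $H$ contains the images of $A_{12},A_{13},A_{14}$. These braids generate the kernel of the map forgetting the first strand, and this kernel is normalized by $\sigma_2$ and $\sigma_3$. Therefore $\langle T_1,S_2,S_3\rangle=H\cdot\langle S_2,S_3\rangle$. The last factor is finite, being a quotient of the binary tetrahedral group $\langle x,y\mid x^3=1,\ xyx=yxy\rangle$ of order $24$.
\end{proof}

\section{Commensurability Invariant: Rational Structures}
\label{section: forms}
In this section $n\geq2$ is arbitrary, and $\Gamma_\mu,\Gamma_\nu$ are lattices.

\subsection{Recovering the Hermitian Space}
Let $k\subset\CC$ be a subfield. A \emph{$k$-structure} on a finite-dimensional complex vector space $W$ is the $k$-span of a basis.

\begin{lem}
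\label{lem: Schur}
If $\Lambda\subset\GL(W)$ acts irreducibly and preserves two $k$-structures $V,V'$, then $V'=zV$ for some $z\in\CC^\times$.
\end{lem}

\begin{proof}
Equivariance of a map $V\to V'$ is a system of linear equations over $k$. By Schur's lemma, its complex solutions are the scalar maps of $W$. So some nonzero scalar map is a solution over $k$.
\end{proof}

\begin{prop}
\label{prop: recover}
If $\mu\sim\nu$, then $K_\mu=K_\nu$, and $(V_\nu,h_\nu)$ is isometric to $(V_\mu,t\,h_\mu)$ for some $t\in F^\times$.
\end{prop}

\begin{proof}
Identify $W_\mu$ and $W_\nu$ isometrically with one space $W$, so that $\Gamma_\mu\cap\Gamma_\nu$ has finite index in both lattices. The groups $G_\mu$ and $G_\nu$ lie in $\{g\in\U(W):(\det g)^{d(\mu)d(\nu)}=1\}$, which maps to $\PU(W)$ with finite kernel. Hence $G_\mu\cap G_\nu$ has finite index in $G_\mu$, and contains a normal subgroup $\Lambda$ of $G_\mu$ of finite index. By Proposition \ref{prop: Borel}, $\Lambda$ acts irreducibly on $W$.

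Let $T\in G_\mu$ be a Dehn twist with $|J|=2$. Since $T$ normalizes $\Lambda$, both $V_\nu$ and $TV_\nu$ are $\Lambda$-stable $K_\nu$-structures. By Lemma \ref{lem: Schur}, some multiple $zT$ with $z\in\CC^\times$ preserves $V_\nu$. Its characteristic polynomial
\[
(X-z)^n(X-z\alpha_J)
\]
therefore lies in $K_\nu[X]$. As $n\geq2$, the number $z$ is its unique multiple root, so $z\in K_\nu$. Thus $T$ itself preserves $V_\nu$.

These twists generate $G_\mu$, so $G_\mu$ preserves $V_\nu$ and has all its traces in $K_\nu$. By Proposition \ref{prop: DM}(c), it follows that $\alpha_J\in K_\nu$ for every $J\subset\{1,\dots,n+2\}$ with two or three elements. Taking quotients gives $\alpha_1,\dots,\alpha_{n+2}\in K_\nu$, that is, $K_\mu\subset K_\nu$. By symmetry the two fields are equal.

Now Lemma \ref{lem: Schur} gives $V_\nu=wV_\mu$ for some $w\in\CC^\times$. Multiplication by $w$ scales the form by the real number $t=|w|^2$, which lies in $F$ because both forms take values in $K$.
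\end{proof}

\subsection{The Determinant}

\begin{lem}
\label{lem: determinant}
If $n$ is odd, then $\delta(\mu)\in F^\times$, and $\det h_\mu$ equals $-\delta(\mu)$ modulo norms.
\end{lem}

\begin{proof}
Write $y_j=\pi\mu_j$, and let $D_k$ be the leading $k\times k$ minor of the Gram matrix of $-h/\kappa$. This matrix is tridiagonal, so \eqref{eq: gram} gives
\[
D_k=\frac{\sin(y_k+y_{k+1})}{\sin y_k\sin y_{k+1}}D_{k-1}-\frac{D_{k-2}}{\sin^2y_k},\qquad D_0=1,\quad D_{-1}=0.
\]
Induction with the identity $\sin(x+y)\sin(y+z)-\sin x\sin z=\sin y\sin(x+y+z)$ yields
\[
D_k=\frac{\sin(y_1+\dots+y_{k+1})}{\sin y_1\cdots\sin y_{k+1}}.
\]
For $k=n+1$ the numerator is $-\sin y_{n+3}$. Since $n+1$ is even, we obtain
\[
\det h=-\,|\zeta_d-\bar\zeta_d|^{n+1}\,|1-\alpha_{n+3}|^2\,\delta(\mu)^{-1}.
\]
The two powers of absolute values are norms. Hence $\delta(\mu)\in F^\times$, and then $\delta(\mu)^2$ is a norm too.
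\end{proof}

\subsection{The Criterion}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
The field $K$ determines $d$. Scaling a form by $t\in F^\times$ does not change the places where it is indefinite, and it multiplies the determinant by $t^{n+1}$, which is a norm when $n$ is odd. So the invariance follows from Proposition \ref{prop: recover} and Lemma \ref{lem: determinant}.

Conversely, suppose that $\mu$ and $\nu$ have the same invariants and that $I(\mu)=\emptyset$. Both forms have signature $(1,n)$ at the given place of $F$ and are definite at the others. Elements of $F$ realize all combinations of signs, so we can choose $t\in F^\times$, positive at the given place, such that $h_\mu$ and $t\,h_\nu$ have the same signatures everywhere. Then $r=\det h_\mu/\det(t\,h_\nu)$ is totally positive. If $n$ is odd, $r$ is a norm by Lemma \ref{lem: determinant}. If $n$ is even, replace $t$ by $rt$; this keeps the signatures and turns $r$ into the norm $r^{-n}$. By Proposition \ref{prop: Landherr}, we may identify $(V_\nu,t\,h_\nu)$ with $(V_\mu,h_\mu)$.

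The groups $G_\mu$ and $G_\nu$ now preserve two $\calO_K$-lattices in one Hermitian space. Each of these contains a nonzero integer multiple of the other, so their unitary stabilizers are commensurable. Each stabilizer is discrete in the product of the unitary groups at the real places of $F$. All factors but the given one are compact, so its image in $\PU(1,n)$ is discrete. The two images contain the lattices $\Gamma_\mu$ and $\Gamma_\nu$ respectively, necessarily with finite index. Hence $\mu\sim\nu$.
\end{proof}

\section{Commensurability Invariant: Cusp Fields}
\label{section: cusps}
Let $\ell$ be a cusp of a lattice $\Gamma\subset\PU(1,2)$. Let $M_\ell$ be the $\QQ$-span of the image of $\Gamma\cap N_\ell$ in $\Hom(\ell^\perp/\ell,\ell)$. It has dimension two by Proposition \ref{prop: cusps}. Hence
\[
E_\ell=\{z\in\CC: zM_\ell\subset M_\ell\}
\]
is a field of degree at most two over $\QQ$, which we call a \emph{cusp field} of $\Gamma$. It depends only on the $\Gamma$-orbit of $\ell$. A subgroup of finite index has the same cusps and the same spaces $M_\ell$, so the set of cusp fields is a commensurability invariant.

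\begin{prop}
\label{prop: three}
For the tuples $\frac1{12}(4,4,5,5,6)$, $\frac1{12}(5,7,3,6,3)$ and $\frac1{12}(5,7,4,4,4)$, the sets of cusp fields are $\emptyset$, $\{\QQ(i)\}$ and $\{\QQ(\zeta_3)\}$ respectively. In particular, no two of these lattices are commensurable.
\end{prop}

\begin{proof}
In each tuple, a sum of two numerators that is less than $12$ belongs to $\{6,8,9,10,11\}$, so Proposition \ref{prop: ends} applies. The partitions in that proposition correspond to pairs of weights with sum $1$. The first tuple has no such pair, hence no cusp. Each of the others has exactly one such pair, hence one orbit of cusps.

For these two tuples $\alpha_1\alpha_2=1$. By Proposition \ref{prop: DM}, the line $\ell=\CC e_1$ is isotropic and $T_1$ is a nontrivial unipotent element fixing it. So $\ell$ is a cusp, and $\ell^\perp=\CC e_1\oplus\CC e_3$. The twist $T_3$ fixes $e_1$ and multiplies $e_3$ by $\alpha_3\alpha_4$. It therefore normalizes $\Gamma_\mu\cap N_\ell$ and acts on $M_\ell$ by $(\alpha_3\alpha_4)^{-1}$. This number is $i$ for the second tuple and $\zeta_3$ for the third. It generates $E_\ell$, since $[E_\ell:\QQ]\leq2$.
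\end{proof}

\section{Classification and Table of Commensurability Classes}
\label{section: classification}

\subsection{Proof of the Classification}
Table \ref{table: classes} lists the $104$ tuples by their numerators $d\mu$, with exponents denoting repetition. The column $I(\mu)$ is evaluated directly from the definition. For example, multiplication by $3$ modulo $20$ takes $(5,5,5,11,14)$ to $(15,15,15,13,2)$, so $m_3=3$ and $3\in I(\mu)$. It takes $(6,6,6,9,13)$ to $(18,18,18,7,19)$, so $m_3=4$ and $3\notin I(\mu)$.

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Theorem \ref{thm: criterion}, we need only compare tuples with the same $n$, $d$ and $I$.

\emph{Rows 1--28.} Here $I=\emptyset$, so the invariants of Theorem \ref{thm: criterion} are complete. For even $n$ there is one class for each pair $(n,d)$, as in the table. For odd $n$ we must compare the values of $\delta$ whenever several tuples share the same $(n,d)$. This happens in the four cases below, where the values are given in the order of the table. Recall that a norm has even valuation at every prime of $F$ that is inert in $K$.

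\begin{enumerate}
\item $d=6$ and $n=3,5,7$. The numerators $1,\dots,5$ contribute the factors $1,\sqrt3,2,\sqrt3,1$ to $\delta$, which gives
\[
\begin{array}{c|cc|cc|cc}
\text{row}&3&4&6&7&9&10\\ \hline
\delta&\ 2\ &\ 3\ &\ 1,3,4,9\ &\ 6\ &\ 27,3,3,9,12\ &\ 2,6,8,18
\end{array}
\]
The numbers $3=|1-\zeta_3|^2$ and $4$ are norms, and $2$ is inert. So the class of $\delta$ is that of $1$ in rows 4, 6, 9, and is the different class of $2$ in rows 3, 7, 10.

\item $(n,d)=(3,4)$. In row 14 the values are $8$ and $16$, and $2=|1+i|^2$ is a norm.

\item $(n,d)=(3,10)$. Let $\phi=2\sin\frac{3\pi}{10}=\frac{1+\sqrt5}2$, a unit. Rows 17 and 18 give $\sqrt5\,\phi^4$ and $2\phi^5$. Their ratio is not a norm, because $2$ remains prime in $K$.

\item $(n,d)=(3,12)$. Let $\beta=1+\sqrt3$ and $\varepsilon=2+\sqrt3=\beta^2/2$. Then $2\sin\frac{5\pi}{12}=\beta/\sqrt2$ and $2\sin\frac{\pi}{12}=\sqrt2/\beta$. Row 21 gives $\beta\varepsilon$, $\beta$, $\beta^3$. These agree modulo norms, since $\varepsilon=|1+\zeta_{12}|^2$. Row 22 gives $\sqrt3\,\varepsilon$. The prime $(\sqrt3)$ of $F$ has residue field $\mathbb{F}_3$, so it is inert in $K=F(i)$. It does not divide $\beta$ or $\varepsilon$, so $\sqrt3\,\varepsilon/\beta$ is not a norm.
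\end{enumerate}
Thus rows 1--28 are $28$ distinct classes.

\emph{Rows 29--38.} The data $(n,d,I)$ separate these rows from one another, except for rows 30, 31 and 32. Those three are separated by Proposition \ref{prop: three}. Rows 29, 31, 32 and 35 contain one tuple each. In every other row, Theorem \ref{thm: relations} connects all the tuples, with the following parameters.
\[
\begin{array}{c|c}
\text{row}&(a,b)\text{ in part (i)}\\ \hline
30&(4,5)/12\\
33&(7,7)/18,\ \ (5,11)/18\\
34&(6,9)/20
\end{array}
\qquad\qquad
\begin{array}{c|c}
\text{row}&a\text{ in part (ii)}\\ \hline
36&9/24,\ \ 11/24\\
37&12/30,\ \ 13/30\\
38&15/42,\ \ 20/42
\end{array}
\]
This gives $10$ further classes, and $38$ in all.
\end{proof}

\subsection{The Table}
Rows 1--28 contain the $84$ arithmetic lattices, and rows 29--38 the $20$ non-arithmetic ones.

{\small
\renewcommand{\arraystretch}{1.25}
\begin{longtable}{|c|c|>{\raggedright\arraybackslash}p{.62\textwidth}|c|}
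\hline
Row & $(n,d)$ & Numerators $d\mu$ & $I(\mu)$\\ \hline
\endhead
1&$(9,6)$&$(1^{12})$&$\emptyset$\\ \hline
2&$(8,6)$&$(1^{10},2)$&$\emptyset$\\ \hline
3&$(7,6)$&$(1^9,3)$&$\emptyset$\\ \hline
4&$(7,6)$&$(1^8,2^2)$&$\emptyset$\\ \hline
5&$(6,6)$&$(1^8,4)$, $(1^7,2,3)$, $(1^6,2^3)$&$\emptyset$\\ \hline
6&$(5,6)$&$(1^7,5)$, $(1^6,2,4)$, $(1^6,3^2)$, $(1^4,2^4)$&$\emptyset$\\ \hline
7&$(5,6)$&$(1^5,2^2,3)$&$\emptyset$\\ \hline
8&$(4,6)$&$(1^5,2,5)$, $(1^5,3,4)$, $(1^4,2^2,4)$, $(1^4,2,3^2)$, $(1^3,2^3,3)$, $(1^2,2^5)$&$\emptyset$\\ \hline
9&$(3,6)$&$(2^6)$, $(1^4,4^2)$, $(1^3,2^2,5)$, $(1^2,2^3,4)$, $(1^2,2^2,3^2)$&$\emptyset$\\ \hline
10&$(3,6)$&$(1^4,3,5)$, $(1^3,2,3,4)$, $(1^3,3^3)$, $(1,2^4,3)$&$\emptyset$\\ \hline
11&$(2,6)$&$(2^4,4)$, $(1^3,4,5)$, $(1^2,2,3,5)$, $(1^2,2,4^2)$, $(1^2,3^2,4)$, $(1,2^3,5)$, $(1,2^2,3,4)$, $(1,2,3^3)$, $(2^3,3^2)$&$\emptyset$\\ \hline
12&$(5,4)$&$(1^8)$&$\emptyset$\\ \hline
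13&$(4,4)$&$(1^6,2)$&$\emptyset$\\ \hline
14&$(3,4)$&$(1^5,3)$, $(1^4,2^2)$&$\emptyset$\\ \hline
15&$(2,4)$&$(1^3,2,3)$, $(1^2,2^3)$&$\emptyset$\\ \hline
16&$(4,10)$&$(2,3^6)$&$\emptyset$\\ \hline
17&$(3,10)$&$(2,3^4,6)$&$\emptyset$\\ \hline
18&$(3,10)$&$(3^5,5)$&$\emptyset$\\ \hline
19&$(2,10)$&$(4^5)$, $(1^2,4,7^2)$, $(1,4^3,7)$, $(2,3^3,9)$, $(2,3^2,6^2)$, $(3^4,8)$, $(3^3,5,6)$&$\emptyset$\\ \hline
20&$(4,12)$&$(2^5,7^2)$&$\emptyset$\\ \hline
21&$(3,12)$&$(1,3,5^4)$, $(2^4,7,9)$, $(3^3,5^3)$&$\emptyset$\\ \hline
22&$(3,12)$&$(2^3,4,7^2)$&$\emptyset$\\ \hline
23&$(2,12)$&$(1,2,7^3)$, $(1,3,5^2,10)$, $(1,5^3,8)$, $(2^3,7,11)$, $(2^3,9^2)$, $(2^2,4,7,9)$, $(2^2,6,7^2)$, $(2,4^2,7^2)$, $(3^3,5,10)$, $(3^2,5^2,8)$, $(3,5^3,6)$, $(4,5^4)$&$\emptyset$\\ \hline
24&$(3,8)$&$(1,3^5)$&$\emptyset$\\ \hline
25&$(2,8)$&$(1,3^3,6)$, $(2^3,5^2)$, $(3^4,4)$&$\emptyset$\\ \hline
26&$(2,14)$&$(2,5^3,11)$, $(3^2,4,9^2)$, $(5^4,8)$&$\emptyset$\\ \hline
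27&$(2,18)$&$(4,8^4)$, $(1,8^3,11)$, $(2,7^2,10^2)$, $(3^3,13,14)$, $(5,7^3,10)$&$\emptyset$\\ \hline
28&$(2,30)$&$(4,8,16^3)$, $(5^3,19,26)$, $(9^3,11,22)$&$\emptyset$\\ \hline\hline
29&$(3,12)$&$(3^4,5,7)$&$\{5\}$\\ \hline
30&$(2,12)$&$(4^2,5^2,6)$, $(3^3,7,8)$&$\{5\}$\\ \hline
31&$(2,12)$&$(3^2,5,6,7)$&$\{5\}$\\ \hline
32&$(2,12)$&$(4^3,5,7)$&$\{5\}$\\ \hline
33&$(2,18)$&$(7^4,8)$, $(4,5^2,11^2)$, $(2,7^3,13)$&$\{7\}$\\ \hline
34&$(2,20)$&$(6^2,9^2,10)$, $(5^3,11,14)$&$\{3,9\}$\\ \hline
35&$(2,20)$&$(6^3,9,13)$&$\{9\}$\\ \hline
36&$(2,24)$&$(7,9^3,14)$, $(4^3,17,19)$, $(5,10,11^3)$&$\{7\}$\\ \hline
37&$(2,30)$&$(8,12^3,16)$, $(5^3,22,23)$, $(7,13^3,14)$&$\{11,13\}$\\ \hline
38&$(2,42)$&$(13,15^3,26)$, $(7^3,29,34)$, $(8,16,20^3)$&$\{5,13\}$\\ \hline
\caption{The $38$ classes, with $d$ the least even common denominator}
\label{table: classes}
\end{longtable}
}

\end{document}
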